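# A short proof of the Florit–Tojeiro theorem on genuine conformal deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florit and Tojeiro proved that the two immersions of a genuine conformal pair of low codimension are conformally ruled by a common distribution. They also gave a sharp bound for its rank and a parallel identification of parts of the two normal bundles. We give a short, self-contained proof of this theorem. It does not use the isometric theory and does not split into a degenerate and a nondegenerate case. It includes a short proof of a generalization of the Dajczer–Florit Main Lemma on flat bilinear forms.

## 1. Introduction

All objects are smooth. Two immersions $f:M^n\to\mathbb R^{n+p}$ and $\bar f:M^n\to\mathbb R^{n+q}$ form a *conformal pair* if their induced metrics satisfy $\bar g=\lambda^2g$ for a function $\lambda>0$. The pair *extends conformally* if $f=f_1\circ j$ and $\bar f=f_2\circ j$, where $j$ embeds $M$ in a manifold $\Sigma$ of larger dimension and $f_1:\Sigma\to\mathbb R^{n+p}$, $f_2:\Sigma\to\mathbb R^{n+q}$ form a conformal pair. It is *genuine* if it does not extend conformally on any nonempty open subset.

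Let $D$ be an integrable distribution. The immersion $f$ is *$D$-conformally ruled* if it maps the leaves diffeomorphically onto open subsets of affine subspaces or round spheres. Let $\alpha$ be the second fundamental form of such an $f$, and let $\eta$ be the component normal to $f$ of the mean curvature vector of the leaves. Put
$$\beta=\alpha-g\,\eta,\qquad L=\operatorname{span}\{\beta(X,Z):X\in TM,\ Z\in D\}.$$
Define $\bar\alpha,\bar\eta,\bar\beta,\bar L$ in the same way from $\bar f$ and $\bar g$. A subbundle used as a subscript denotes orthogonal projection, and $\mathcal N$ denotes the nullity space of a bilinear form.

**Theorem** (Florit–Tojeiro [FT, Theorem 1]). *Let $f,\bar f$ be a genuine conformal pair with $p+q\le n-3$ and $\min\{p,q\}\le5$. On each connected component of an open dense subset of $M$ there is a distribution $D$, of rank $d$, with the following properties.*

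*(a) Both $f$ and $\bar f$ are $D$-conformally ruled.*

*(b) $L$ and $\bar L$ have the same rank $\ell$, and $d\ge n-p-q+3\ell$.*

*(c) There is a parallel vector bundle isometry $\tau:L\to\bar L$ with $\bar\beta_{\bar L}=\lambda\,\tau\circ\beta_L$.*

*(d) $D=\mathcal N(\beta_{L^\perp})\cap\mathcal N(\bar\beta_{\bar L^\perp})$.*

### Previous work

The only earlier proof I know is the original one, which has three layers.

1. The Main Lemma on symmetric flat bilinear forms, due to Dajczer and Florit [DF1, Theorem 3] after work of Moore [Mo] and do Carmo and Dajczer [CD].
2. The isometric theory of ruled extensions and its rank estimate [DF2, Theorems 11 and 14].
3. The adaptation of that theory to semi-Riemannian spaces and the passage back to conformal geometry [FT]. Both are done separately in a nondegenerate and a degenerate case.

Florit and Guimarães [FG] describe the first layer as "very long and technical" and note that the estimate in the second takes several pages. They obtain a much simpler isometric theory by allowing singular extensions. That strengthens the hypothesis of genuineness and does not give the theorem above.

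### What is new

The statement is that of [FT]. The new proof replaces all three layers.

- Lemma 3 extends the Main Lemma to a class of nonsymmetric forms, with a proof that has no case analysis. The extension supplies the principal rank inequality directly.
- The two remaining rank inequalities both follow from one elementary count of cubic forms, Lemma 2(ii).
- The two immersions are combined into one null map and treated symmetrically. No degenerate case arises, and no theory of ruled extensions is needed. Genuineness is used once, through the implicit function theorem.

We do not treat the variant for non-genuine pairs in [FT, Section 3].

Several ideas are borrowed. Lemma 1 is Moore's. Lemma 2 is a count in the style of Cartan's characters, and I recall a dual form of its part (i) from earlier work on the Main Lemma [CD, DF1]. The bundles in Step 1 and the form $\phi$ in Step 2 are modelled on [DF2]. The use of the flatness of $\phi$, and of null derivatives to build extensions, follows [FG]. Cutting an extension with the light cone is taken from [FT].

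## 2. Linear algebra

Vector spaces are real and finite-dimensional. *Generic* means lying in a nonempty Zariski open set, so finitely many generic conditions can be met simultaneously. A subspace is *null* if the inner product vanishes identically on it.

For a bilinear map $\phi:V\times E\to W$, write $\phi_X=\phi(X,\cdot)$. Call $X$ *regular* if $\phi_X$ has maximal rank, which is a generic condition. For $K\subset E$, let $\phi(V,K)$ be the span of the values of $\phi$ on $V\times K$. If $W$ has an inner product, possibly indefinite, then $\phi$ is *flat* if
$$\langle\phi(X,e),\phi(Y,e')\rangle=\langle\phi(Y,e),\phi(X,e')\rangle .$$

**Lemma 1** (Moore). *Let $X$ be regular, $K=\ker\phi_X$ and $U=\phi(V,K)$. Then $U\subset\phi_X(E)$. If $\phi$ is flat, then also $U\perp\phi_X(E)$, so $U$ is null.*

*Proof.* Let $\phi_Xe_1,\dots,\phi_Xe_s$ be a basis of $\phi_X(E)$, and let $k\in K$. For $t\ne0$, the $s+1$ vectors $\phi_{X+tY}e_i$ and $\phi_Yk=t^{-1}\phi_{X+tY}k$ are dependent. Letting $t\to0$ gives $\phi_Yk\in\phi_X(E)$. If $\phi$ is flat, then $\langle\phi_Yk,\phi_Xe\rangle=\langle\phi_Xk,\phi_Ye\rangle=0$. ∎

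Let $\mathcal A$ be a vector space of symmetric bilinear maps on $V$, with values in a fixed vector space. We say that a pair $(X,Y)$ *detects* $\mathcal A$ if no nonzero $a\in\mathcal A$ satisfies $a(X,\cdot)=a(Y,\cdot)=0$.

**Lemma 2.**

*(i) If $\dim\mathcal A\le5$, a generic pair detects $\mathcal A$.*

*(ii) Suppose $\dim\mathcal A\le9$. Let $\mathcal C$ be a space of symmetric trilinear maps such that $c(X,\cdot,\cdot)\in\mathcal A$ for all $c\in\mathcal C$ and $X\in V$. Then $\dim\mathcal C\le2\dim\mathcal A$.*

*Proof.* Put $\mathcal A_0=\mathcal A$. While $\mathcal A_{i-1}\neq0$, choose $X_i$ so that the map $a\mapsto a(X_i,\cdot)$ has maximal rank on $\mathcal A_{i-1}$, and so that $a(X_i,X_i)\ne0$ for some $a\in\mathcal A_{i-1}$. Both conditions are generic. Let $\mathcal A_i$ be the kernel of this map, $I_i$ its image, and $s_i=\dim I_i$. The process ends with some $\mathcal A_t=0$.

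Lemma 1, applied to $(X,a)\mapsto a(X,\cdot)$ on $V\times\mathcal A_{i-1}$, gives $I_{i+1}\subset I_i$. Every element of $I_{i+1}$ vanishes on $X_i$, and some element of $I_i$ does not. Hence
$$s_1>s_2>\dots>s_t>0,\qquad \dim\mathcal A=s_1+\dots+s_t\ge t(t+1)/2 .$$

In (i) we get $t\le2$. So some pair detects $\mathcal A$, and therefore a generic pair does.

In (ii) we get $t\le3$. Put $s_i=0$ for $i>t$. Let $\mathcal C_i$ consist of the $c\in\mathcal C$ with $c(X_j,\cdot,\cdot)=0$ for all $j\le i$. If $c\in\mathcal C_i$, then $c(X,\cdot,\cdot)\in\mathcal A_i$ for every $X$. Thus $\mathcal C_t=0$, and contraction with $X_{i+1}$ embeds $\mathcal C_i/\mathcal C_{i+1}$ in $\mathcal A_i$. Therefore
$$\dim\mathcal C\le\sum_{i<t}\dim\mathcal A_i=s_1+2s_2+3s_3\le2(s_1+s_2+s_3).\qquad∎$$

**Lemma 3.** *Let $W$ have a nondegenerate inner product whose null subspaces have dimension at most $5$, and let $\phi:V\times E\to W$ be flat. Suppose there are finitely many linear maps $\sigma_j:V\to E$ such that the forms $\phi(X,\sigma_jY)$ are symmetric in $X,Y$ and their values together span $W$. Then $N=\{e\in E:\phi(V,e)=0\}$ satisfies*
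$$\dim E-\dim N\le\dim W .$$

The case $E=V$, $\sigma_1=\mathrm{id}$ is the Main Lemma. It is false with $6$ in place of $5$ [DF3].

*Proof.* Passing to $E/N$, we assume $N=0$. Call $(X,Y)$ a *regular pair* if $X$ is regular and $K_{XY}=\ker\phi_X\cap\ker\phi_Y$ has the least possible dimension. This is a generic condition. For a regular pair, put $K=\ker\phi_X$ and $U=\phi(V,K)$. By Lemma 1, $U$ is null, so $\dim U\le5$.

It suffices to find a regular pair with $K_{XY}=0$. Indeed, $\phi_Y$ then embeds $K$ in $U\subset\phi_X(E)^\perp$, so
$$\dim E=\dim K+\dim\phi_X(E)\le\dim W.$$
Suppose there is no such pair. We will construct null subspaces of $W$ of unbounded dimension, using two families of symmetric forms.

For $k,e\in E$, put $a_{k,e}(Z_1,Z_2)=\langle\phi(Z_1,k),\phi(Z_2,e)\rangle$. This form is symmetric by flatness. Let $\mathcal A(k)=\{a_{k,e}:e\in E\}$. We claim that
$$\dim\mathcal A(k)\le5\quad\text{if } k\in K_{XY}\text{ for a regular pair }(X,Y).\tag{1}$$
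The vector $Y$ is regular for $\phi|_{V\times K}$. So by Lemma 1, for each $Z_1$ there is $k'\in K$ with $\phi(Z_1,k)=\phi(Y,k')$. By flatness,
$$a_{k,e}(Z_1,Z_2)=\langle\phi(Z_2,k'),\phi(Y,e)\rangle .$$
Thus $a_{k,e}$ depends only on the functional $\langle\,\cdot\,,\phi(Y,e)\rangle$ on $U$. This proves (1).

For $u\in W$, put $q_u(Z_1,Z_2)=\big(\langle u,\phi(Z_1,\sigma_jZ_2)\rangle\big)_j$. By hypothesis $q_u$ is symmetric and $u\mapsto q_u$ is injective.

Now suppose we have chosen $k_1,\dots,k_s$ ($s\geq0$), each as in (1), so that $S=\sum_i\phi(V,k_i)$ is null. Then $\dim S\le5$. By Lemma 2(i), some regular pair $(X,Y)$ detects every $\mathcal A(k_i)$ and also $\{q_u:u\in S\}$. Choose $0\ne k\in K_{XY}$. The subspace $\phi(V,k)$ is nonzero because $N=0$, and it is null by Lemma 1. Moreover:

- It is orthogonal to $S$. The form $a_{k_i,k}$ vanishes when one argument is $X$ or $Y$, so it is zero.
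- It meets $S$ only in $0$. If $u\in\phi(V,k)$, flatness gives $q_u(X,\cdot)=q_u(Y,\cdot)=0$. If also $u\in S$, this forces $u=0$.

So $k_{s+1}=k$ gives a strictly larger null subspace. Repeating this indefinitely is impossible. ∎

## 3. The null lift

To prove the theorem, it suffices to find in every nonempty open set a nonempty connected open subset on which (a)–(d) hold. The union of a maximal disjoint family of such subsets is then open and dense. We may therefore shrink $M$ freely. We assume that $f$ and $\bar f$ are embeddings, and that the finitely many kernels and images below have constant rank and admit frames. For bundles, $\dim$ means rank.

### Derivatives of subbundles

Consider subbundles of the trivial bundle over $M$ whose fibre is a fixed inner product space. Write $Xs$ for the ordinary derivative of a section $s$ along a vector field $X$. Let $S'$ be the bundle spanned by the sections of $S$ and their first derivatives. The notation $ds\perp S$ means that $Xs\perp S$ for all $X$. We use two rules, in which $s_i$ is a section of $S_i$.

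**(R1)** If $S_1\perp S_2$, then $\langle Xs_1,s_2\rangle=-\langle s_1,Xs_2\rangle$ is a tensor. Hence $ds_1\perp S_2$ is a pointwise linear condition on $s_1$. Also, $S_1'\perp S_2$ if and only if $S_1\perp S_2'$.

**(R2)** If $S_1'\perp S_2$, then $\langle Xs_1,Ys_2\rangle$ is a tensor, symmetric in $X,Y$. Tensoriality follows from (R1). Symmetry holds because the expression equals $-\langle YXs_1,s_2\rangle$ and $[X,Y]s_1\perp s_2$.

### The light cone

Write Lorentz space as $\mathbb L^{k+2}=\mathbb R^k\oplus\operatorname{span}\{v,w\}$, where $v,w$ are null, orthogonal to $\mathbb R^k$, and $\langle v,w\rangle=1$. Let
$$\Psi(x)=v+x-\tfrac12|x|^2w,\qquad d\Psi_x(\xi)=\xi-\langle x,\xi\rangle w .$$
We use three standard facts about this model (see [DT]).

- The null vectors $u$ with $\langle u,w\rangle=\mu>0$ are exactly the vectors $\mu\Psi(x)$.
- For a positive function $\mu$, the map $\mu\,\Psi\circ f$ induces $\mu^2$ times the metric induced by $f$.
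- The preimage under $\Psi$ of a Lorentzian subspace of dimension $d+2\ge3$ is a round $d$-sphere or an affine $d$-plane.

In particular, $F=\Psi\circ f$ and $\bar F=\lambda^{-1}\Psi\circ\bar f$ both induce $g$. Give
$$\mathbb V=\mathbb L^{n+p+2}\oplus\mathbb L^{n+q+2}$$
the first inner product minus the second. It has signature $(n+p+2,\,n+q+2)$ and dimension $m=2n+p+q+4$. Put
$$h=(F,\bar F),\qquad \nu=(F,0),\qquad T=\mathbb Rh\oplus dh(TM).$$
The bundle $T$ is null and has rank $n+1$. Both $\langle XYF,ZF\rangle$ and $\langle XY\bar F,Z\bar F\rangle$ equal $g(\nabla_XY,Z)$. Together with the derivatives of $\langle F,F\rangle=\langle\bar F,\bar F\rangle=0$, this gives
$$T'\perp T,\qquad \nu\perp T,\qquad \langle XYh,\nu\rangle=-g(X,Y).\tag{2}$$
The hypothesis $\min\{p,q\}\le5$ will be used only in the following form:
$$\text{every null subspace of }\mathbb V\text{ has dimension at most }\dim T+6.\tag{3}$$

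## 4. Proof of the theorem

### Step 1. The distribution $D$

Let
$$P=\{z\in T:dz\perp T'\}.$$
Since $h\in P$, we have $P=\mathbb Rh\oplus dh(\Theta)$ for a distribution $\Theta$. The bundle $P'$ is contained in $T'$ and orthogonal to it, so it is null. Since $T'\perp P'$, rule (R1) gives $T\perp P''$. Hence
$$B=\{z\in P:dz\perp P''\}$$
is well defined and contains $h$. By construction and (R1),
$$T\subset B'\subset P'\subset T'\subset B''\subset P'',\qquad B'\perp P'',\qquad P'\perp B''.\tag{4}$$
In particular $B'\perp B''$, so we can define
$$N=\{e\in B':de\perp B''\}.$$
The bundle $N'$ is contained in $B''$ and orthogonal to it. Together with (4), this gives
$$N'\text{ is null},\qquad N\cap T=P.\tag{5}$$
Finally, put
$$C=\{z\in B:Yz\in N\text{ for all }Y\in\Theta\},\qquad G=C'+N .$$
The condition defining $C$ is pointwise because $B\subset N$. It is satisfied by $h$. So $T\subset G\subset B'$, and
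$$C=\mathbb Rh\oplus dh(D)$$
for a distribution $D\subset\Theta$. This is the distribution of the theorem. Let $d$ be its rank.

### Step 2. The rank estimate

We prove three inequalities:
$$\dim B'-\dim N\le m-2\dim P',\tag{6}$$
$$\dim P-\dim B\le2(\dim P'-\dim B'),\tag{7}$$
$$\dim B-\dim C\le2(\dim B'-\dim G).\tag{8}$$
Fix frames $(y_j)$ of $P$, $(z_j)$ of $B$ and $(Y_i)$ of $\Theta$. We apply the lemmas of Section 2 at a point $x$, with $V=T_xM$.

*Proof of (6).* Let $R=B''\cap(B'')^\perp$. The space $W=B''/R$ has a nondegenerate inner product. By (4), $P'\subset R$. Since $B''\subset R^\perp$,
$$\dim W\le m-2\dim R\le m-2\dim P'.$$
Define
$$\phi:TM\times B'\to W,\qquad\phi(X,e)=Xe\bmod R .$$
This is a tensor because $B'\subset R$. It is flat by (R2), and its nullity in $B'$ is $N$. The maps $\sigma_jY=Yz_j$ satisfy the hypothesis of Lemma 3, because the vectors $XYz_j$ are symmetric in $X,Y$ modulo $B'$ and span $B''$ modulo $B'$. If $R\ne T$, then by (3) the null subspaces of $W$ have dimension at most $5$, and Lemma 3 gives (6).

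It remains to exclude $R=T$. In that case $B'=T$ and $W=T'/T$, so $\dim W\le p+q+2<n$. The form $\gamma(X,Y)=\phi(X,Yh)$ is symmetric and flat, and its values span $W$. Take $X$ regular for $\gamma$ and $0\ne Z\in\ker\gamma_X$. By flatness and Lemma 1,
$$\langle\gamma(Z,Z),\gamma(X_1,X_2)\rangle=\langle\gamma(X_1,Z),\gamma(X_2,Z)\rangle=0$$
for all $X_1,X_2$. So $\gamma(Z,Z)=0$, that is, $ZZh\in T$. This contradicts (2).

*Proof of (7).* For $e\in P'$ and $z\in P$, put
$$a_e(X_2,X_3)=\big(\langle e,X_2X_3y_j\rangle\big)_j,\qquad c_z(X_1,X_2,X_3)=a_{X_1z}(X_2,X_3).$$
Since $P'$ is null, $a_e$ is a symmetric tensor. It vanishes for $e\in B'$. So the forms $a_e$ make up a space of dimension at most $\dim P'-\dim B'$, which is at most $6$ by (3).

By (R2) for the pair $P,P'$, the form $c_z$ is tensorial in $z$ and symmetric in $X_1,X_2$. Hence it is totally symmetric. The kernel of $z\mapsto c_z$ is $B$, so Lemma 2(ii) gives (7).

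*Proof of (8).* For $e\in B'$ and $z\in B$, put
$$\tilde a_e(X_2,X_3)=\big(\langle Y_ie,X_2X_3z_j\rangle\big)_{i,j},\qquad \tilde c_z(X_1,X_2,X_3)=\tilde a_{X_1z}(X_2,X_3).$$
Since $B'\perp B''$, the form $\tilde a_e$ is tensorial in $e,X_2,X_3$ and symmetric. Since $[X_1,Y_i]z\in B'$, we also have
$$\tilde c_z(X_1,X_2,X_3)=\big(\langle X_1(Y_iz),X_2(X_3z_j)\rangle\big)_{i,j}.$$
By (R2) for the pair $B',B'$, this is totally symmetric. Note that $\tilde a_e=0$ for $e\in N$. As $B\subset N$, the form $\tilde c_z$ is tensorial in $z$.

The last formula shows that the kernel of $z\mapsto\tilde c_z$ is $C$. Consequently $\tilde a_e=0$ for all $e\in C'+N=G$. So the forms $\tilde a_e$ make up a space of dimension at most $\dim B'-\dim G\le6$, and Lemma 2(ii) gives (8).

We record a by-product for Step 5:
$$\text{if }z\text{ is a section of }T\text{ and }Xz\in G\text{ for all }X,\text{ then }z\in C.\tag{9}$$
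Indeed, $G\subset B'$ is orthogonal to $P''\supset T'$, so $z\in B$. Then $\tilde c_z=0$ because $\tilde a$ vanishes on $G$.

Now put $r=\dim N-\dim P$ and $\kappa=\dim G-\dim T$. Adding (6), (7) and (8), and using $\dim B'\ge\dim G$, gives $\dim C+r\ge3\dim G-m$. That is,
$$d+r\ge n-p-q-2+3\kappa .\tag{10}$$
Since $G\supset T+N$ and $N\cap T=P$, we have $\kappa\ge r$. Since $n-p-q\ge3$, it follows that
$$d\ge1+2r.\tag{11}$$

### Step 3. Using genuineness

By (11) there is a $g$-unit section $Z_0$ of $D$. Put $\zeta=Z_0Z_0h$. Then $\zeta\in N$ by the definition of $C$, and $\langle\zeta,\nu\rangle=-1$ by (2). We claim that
$$N\cap\nu^\perp=P,\qquad\text{and hence}\qquad N=P\oplus\mathbb R\zeta.\tag{12}$$

If not, then by (5) there is a section $e$ of $N\cap\nu^\perp$ with $e(x_0)\notin T$ at some point $x_0$. On $M\times\mathbb R^2$ define
$$H=(H_1,H_2)=h+se+t\zeta .$$
At $(x,s,t)$, the vector $H$ and all its first derivatives lie in the null space $N'(x)$. So $H_1$ and $H_2$ induce the same symmetric form, and $\langle H_1,H_1\rangle=\langle H_2,H_2\rangle$. Call this last function $\rho$.

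Along $M\times\{0\}$ we have
$$\rho=0,\qquad\partial_s\rho=2\langle e,\nu\rangle=0,\qquad\partial_t\rho=2\langle\zeta,\nu\rangle=-2.$$
Near $(x_0,0,0)$, the set $\Sigma=\{\rho=0\}$ is therefore an $(n+1)$-manifold containing a neighbourhood of $x_0$ in $M\times\{0\}$. Its tangent space at that point is $T_{x_0}M\oplus\mathbb R\partial_s$.

The common induced form is positive definite on this tangent space. To see this, let $u=(u_1,u_2)=Xh+ae$ be the image of $X+a\partial_s$. It is orthogonal to $h$ and $\nu$, so $u_1\perp F$ and $u_2\perp\bar F$. Hence $\langle u_1,u_1\rangle=\langle u_2,u_2\rangle\ge0$, with equality only if $u\in\operatorname{span}\{h,\nu\}$. In that case $u\in\mathbb Rh$, because $u$ and $h$ are orthogonal to $\zeta$ and $\nu$ is not. Since $e(x_0)\notin T$, this forces $a=0$ and $X=0$.

After shrinking $\Sigma$, we can thus write $H_i|_\Sigma=\mu_i\,\Psi\circ f_i$ with $\mu_i>0$, where $f_1,f_2$ are immersions with conformal induced metrics. They restrict to $f$ and $\bar f$. This contradicts genuineness and proves (12).

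Thus $r=1$, and $d\ge3$ by (11). Moreover $N\subset C'$, so
$$G=C'=T+\operatorname{span}\{XZh:X\in TM,\ Z\in D\}.\tag{13}$$
Note that (12) holds for every choice of the unit section $Z_0$.

### Step 4. The rulings

For sections $z$ of $P$ and $Y$ of $\Theta$,
$$\langle X_1Yz,\,X_2X_3h\rangle=-\langle X_1z,\,X_2X_3Yh\rangle .\tag{14}$$
To obtain this, differentiate $\langle X_1z,X_2X_3h\rangle=0$ along $Y$ and move $Y$ inside. The commutator terms vanish because $P'\perp T'$. This identity has two consequences.

First, $[Y,Z]\in\Theta$ for sections $Y$ of $\Theta$ and $Z$ of $D$. Indeed $Zh\in B$ and $Yh\in P$, so (14) and (4) give
$$\langle X_1[Y,Z]h,X_2X_3h\rangle=-\langle X_1Zh,X_2X_3Yh\rangle+\langle X_1Yh,X_2X_3Zh\rangle=0 .$$

Second, the bundle
$$\Delta=\{e\in N:Ye\in N\text{ for all }Y\in\Theta\}$$
satisfies $\Delta\cap T=C$. Clearly $C\subset\Delta\cap T$. Conversely, if $z\in\Delta\cap T$, then $z\in P$ and the left side of (14) vanishes for all $Y\in\Theta$. So $dz\perp P''$. Hence $z\in B$, and therefore $z\in C$.

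*The bundle $N$ is invariant under differentiation along $D$.* Let $Z$ be a unit section of $D$. We have $Zh\in N$, and
$$ZYh=YZh+[Z,Y]h\in N\qquad(Y\in\Theta).$$
So $Z$ maps sections of $P$ into $N$. Choose a unit section $Z_1$ of $D$ orthogonal to $Z$. By (12), $N=P\oplus\mathbb R\,Z_1Z_1h$. By (2) and (12), $ZZ_1h\in N\cap\nu^\perp=P$. Therefore
$$Z(Z_1Z_1h)=Z_1(ZZ_1h)+[Z,Z_1]Z_1h\in N.$$
Here the first term lies in $N$ because $Z_1$ maps $P$ into $N$, and the second because $[Z,Z_1]\in\Theta$ and $Z_1h\in C$.

*The bundle $\Delta$ is also invariant along $D$.* For $e\in\Delta$, $Z\in D$ and $Y\in\Theta$, we have $Ze\in N$ and
$$Y(Ze)=Z(Ye)+[Y,Z]e\in N .$$

It follows that $[Z,Z_1]h\in\Delta\cap T=C$ for any sections $Z,Z_1$ of $D$. So $D$ is integrable, and $\Delta$ is a constant subspace of $\mathbb V$ along each leaf. Also $\zeta=Z_0(Z_0h)\in\Delta$, so $\Delta=C\oplus\mathbb R\zeta$ by (12).

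The projection of $\Delta$ to $\mathbb L^{n+p+2}$ is spanned by $F$, $dF(D)$ and $Z_0Z_0F$. Since $\langle F,Z_0Z_0F\rangle=-1$, it is Lorentzian of dimension $d+2$. Thus the embedding $f$ maps each leaf into a $d$-sphere or a $d$-plane, and hence diffeomorphically onto an open subset of it. The same argument applies to $\bar f$. This proves (a).

### Step 5. The normal bundles

Identify $T_f^\perp M\oplus T_{\bar f}^\perp M$ with a nondegenerate subbundle $Q$ of $M\times\mathbb V$ by
$$(\xi,\bar\xi)\mapsto(d\Psi_f\,\xi,\ d\Psi_{\bar f}\,\bar\xi).$$
Its inner product is the difference of the two normal metrics, and it is orthogonal to $T$, $\nu$ and $d\nu$. Let $\Pi$ be the orthogonal projection onto $Q$. Differentiating $F$ and $\bar F$ twice gives
$$\Pi(XYh)=\big(\alpha(X,Y),\ \lambda^{-1}\bar\alpha(X,Y)\big).$$
By (2), $T\oplus\mathbb R\nu$ is null of rank $n+2$. Counting dimensions,
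$$(T\oplus\mathbb R\nu)^\perp=T\oplus\mathbb R\nu\oplus Q.$$
On this bundle, $\Pi$ preserves inner products and has kernel $T\oplus\mathbb R\nu$.

The leaves are umbilical in both Euclidean spaces, so $\eta=\alpha(Z_0,Z_0)$ and $\bar\eta=\lambda^{-2}\bar\alpha(Z_0,Z_0)$. For vector fields $X,Y$, put
$$b(X,Y)=XYh-g(X,Y)\zeta .$$
Then $b(X,Y)\in T'\cap(T\oplus\mathbb R\nu)^\perp$ by (2), and
$$\Pi\, b(X,Y)=\big(\beta(X,Y),\ \lambda^{-1}\bar\beta(X,Y)\big).\tag{15}$$

*Proof of (b).* By (13), $G=G_0\oplus\mathbb R\zeta$, where
$$G_0=G\cap\nu^\perp=T+\operatorname{span}\{b(X,Z):X\in TM,\ Z\in D\}.$$
The bundle $G$ is null and contains $\zeta$, so $\nu\notin G$. Hence $\Pi(G_0)\cong G_0/T$ is a null subbundle of $Q$ of rank $\kappa-1$. By (15), its projections to the two normal bundles are $L$ and $\bar L$. Both normal metrics are positive definite, so $\Pi(G_0)$ is the graph of an isometry $\tau:L\to\bar L$. In particular $\kappa=\ell+1$. With $r=1$, inequality (10) becomes
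$$d\ge n-p-q+3\ell .$$

*Proof of (c).* By (4), $b(X,Y)\perp G_0$. So (15) gives
$$\langle\beta(X,Y),\xi\rangle=\lambda^{-1}\langle\bar\beta(X,Y),\tau\xi\rangle\qquad(\xi\in L),$$
which says that $\bar\beta_{\bar L}=\lambda\,\tau\circ\beta_L$.

Let $\xi_1,\xi_2$ be sections of $L$. Since $T\subset G_0$, there are functions $a_i$ such that $e_i=(\xi_i,\tau\xi_i)+a_i\nu$ is a section of $G_0$. By (4), $G'\perp G$, so $\langle Xe_1,e_2\rangle=0$. The terms containing $a_1$ or $a_2$ drop out, because $\nu$ and $X\nu$ are orthogonal to both $\nu$ and $Q$. Also $X(d\Psi_f\,\xi)=d\Psi_f(X\xi)$ for a normal field $\xi$, and likewise for $\bar f$. What remains is
$$\langle\nabla_X^\perp\xi_1,\xi_2\rangle=\langle\bar\nabla_X^\perp\tau\xi_1,\tau\xi_2\rangle .$$
So $\tau$ is parallel for the connections induced on $L$ and $\bar L$.

*Proof of (d).* The distribution $D$ lies in both nullity spaces by the definition of $L$ and $\bar L$. Conversely, let $Y$ be a section of their intersection, and let $X$ be arbitrary. By (c) and (15),
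$$\Pi\, b(X,Y)=\big(\beta(X,Y),\tau\beta(X,Y)\big)\in\Pi(G_0).$$
So $b(X,Y)\in G_0\oplus\mathbb R\nu$. Both $b(X,Y)$ and $G_0$ are orthogonal to $\zeta$ by (4), and $\nu$ is not. Hence $b(X,Y)\in G_0$. Thus $X(Yh)\in G$ for all $X$, and (9) gives $Yh\in C$, that is, $Y\in D$. This completes the proof. ∎
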